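\documentclass[reqno,oneside,12pt]{amsart}
\usepackage{fullpage,amsmath,amssymb,amsthm,mathtools,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Sp}{\mathsf S}
\newcommand{\U}{\mathsf U}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\pl}{\mathrm{pl}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title{The evaluation spectra of the Tutte polynomial}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Miyazaki, Pohoata and Zheng asked at which points $(x,y)$ the Tutte polynomial takes exponentially or superexponentially many values on simple graphs with $n$ vertices. We answer this for every $(x,y)\in\C^2$. The number of values is polynomial, $2^{\Theta(n)}$, $2^{\Theta(n\log n)}$ or $2^{\Theta(n^2)}$, according to explicit arithmetic conditions. The polynomial locus is the tractable locus of Jaeger, Vertigan and Welsh with the point $(1,1)$ removed. Everywhere else, planar graphs already give exponentially many values.

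For example, the number of connected spanning subgraphs, the number of nowhere-zero $3$-flows and the Ising partition function at a fixed temperature each take $2^{\Theta(n^2)}$ values. The main tool simulates linearly many exact signed constraints by a bounded number of unweighted graphs.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

For a graph $G=(V,E)$ and $A\subseteq E$, let $\kappa(A)$ be the number of components of $(V,A)$, and let $\nu(A)=|A|-|V|+\kappa(A)$. The \emph{Tutte polynomial}~\cite{Tutte} is
\[
T_G(x,y)=\sum_{A\subseteq E}(x-1)^{\kappa(A)-\kappa(E)}(y-1)^{\nu(A)}.
\]
Throughout, we write
\[
X=x-1,\qquad Y=y-1,\qquad q=XY.
\]
Up to simple factors, $T_G$ is the chromatic polynomial on the line $y=0$, the flow polynomial on $x=0$, the reliability polynomial on $x=1$, and the generating function of forests on $y=1$. For $q,Y\neq0$ it is the partition function of the $q$-state Potts model.

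Let $\omega=e^{2\pi\mathrm i/3}$, and let $\cE$ consist of the hyperbola $q=1$ and the seven points
\[
(-1,-1),\quad(0,-1),\quad(-1,0),\quad(\mathrm i,-\mathrm i),\quad(-\mathrm i,\mathrm i),\quad(\omega,\omega^2),\quad(\omega^2,\omega).
\]
Jaeger, Vertigan and Welsh~\cite{JVW} proved that evaluating $T_G$ at a fixed algebraic point takes polynomial time on $\cE\cup\{(1,1)\}$ and is {\sf \#P}-hard elsewhere.

\medskip
\noindent\textbf{Tutte polynomial spectrum.}
We study the set
\[
\Sp_n(x,y)\coloneqq\{\,T_G(x,y): G\text{ is a simple graph on $n$ vertices}\,\}
\]
and its subset $\Sp_n^{\pl}(x,y)$ coming from planar graphs.

The point $(1,1)$, which counts spanning trees, goes back to Sedl\'a\v cek in the 1960s. Chan, Kontorovich and Pak~\cite{CKP} proved that $|\Sp^{\pl}_n(1,1)|=2^{\Omega(n)}$, and Alon, Buci\'c and Gishboliner~\cite{ABG} found a short proof with a better base. Jain~\cite{Jain} then proved that $|\Sp_n(1,1)|\ge e^{cn\log n}$ for every $c<1/4$ and large $n$.

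On the chromatic line, Agol and Krushkal~\cite{AK} obtained an exponential lower bound at one quadratic irrational. Miyazaki, Pohoata and Zheng~\cite{MPZ} obtained one, for planar graphs, at every real $q\notin\{0,1,2\}$. They closed their paper by asking where in the Tutte plane the spectrum is exponential or superexponential, and what the exceptional locus is.

\medskip
\noindent\textbf{Our results.}
We answer these questions at every complex point. Let $\U$ be the set consisting of $0$ and all roots of unity. Implied constants may depend on $(x,y)$.

\begin{theorem}\label{thm:main}
If $(x,y)\in\cE$, then $|\Sp_n(x,y)|=O(n^3)$. For every other $(x,y)\in\C^2$,
\[
|\Sp_n(x,y)|=
\begin{cases}
2^{\Theta(n)}, & \text{if $y\in\U$ and $q\in\{2,3,4,\dots\}$},\\[3pt]
2^{\Theta(n\log n)}, & \text{if $y\in\U$, $x$ is algebraic and $q\notin\{2,3,4,\dots\}$},\\[3pt]
2^{\Theta(n^2)}, & \text{if $y\notin\U$ or $x$ is transcendental}.
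\end{cases}
\]
\end{theorem}

\begin{theorem}\label{thm:planar}
For every $(x,y)\in\C^2\setminus\cE$ we have $|\Sp^{\pl}_n(x,y)|=2^{\Theta(n)}$.
\end{theorem}

At the single point $(1,1)$ we quote the lower bounds from~\cite{Jain} and~\cite{CKP}, stated above. All other cases are proved here.

The exponential bound at $q=3$ was conjectured by Agol with {\sf NP}-completeness in mind (see~\cite{MPZ}). Our theorems show, unconditionally, how far this link extends: \emph{apart from $(1,1)$, the spectrum is subexponential exactly at the tractable points of~\cite{JVW}}.

There are only $2^{\binom n2}$ graphs on $n$ labelled vertices. So in the last case of Theorem~\ref{thm:main}, one evaluation separates a family of graphs whose logarithmic size is a constant fraction of the maximum. This case includes several classical counting functions.

\begin{corollary}\label{cor:examples}
On simple graphs with $n$ vertices, each of the following takes $2^{\Theta(n^2)}$ values:
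\begin{itemize}
\item the number of connected spanning subgraphs;
\item the number of totally cyclic orientations;
\item the number of nowhere-zero $\Z_k$-flows, for each $k\ge3$;
\item the Ising partition function, at each real nonzero coupling.
\end{itemize}
The number of forests takes $2^{\Theta(n\log n)}$ values.
\end{corollary}

These are the points $(1,2)$, $(0,2)$, $(0,1-k)$, the points with $q=2$ and $0<y\ne1$, and the point $(2,1)$. The point $(2,0)$ lies in the middle case, so Theorem~\ref{thm:main} also contains the conjecture on acyclic orientations in~\cite[Conjecture 6.1]{MPZ}.

\medskip
\noindent\textbf{Related work and proof ideas.}
Theorem~\ref{thm:planar} combines the ping--pong method of~\cite{AK,MPZ} with the stretchings and thickenings of~\cite{JVW}. This method stores a bounded number of bits per vertex. For the larger bounds we store a $0$--$1$ matrix $(z_{ij})$ in the edges of a bipartite graph, and use $O(n)$ constraints to read off $\sum z_{ij}2^i\rho^j$ for a large number $\rho$. To produce $\rho$ cheaply we use a shared set of anchor vertices, as Jain does~\cite{Jain}.

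The difficulty is that the constraints must be exact. In the Ising model every configuration has positive weight, so no subgraph forbids anything. A linear combination of graphs can impose a constraint, but $n$ such combinations expand into $2^n$ graphs, and this loses the entire count.

We avoid the loss with a \emph{catalyst}. This is one linear combination $\xi$, together with an ordinary graph $M$ that receives $\xi$, returns it unchanged, and emits an exact constraint on the side. A chain of copies of $M$ uses $\xi$ only once. The gadget $M$ is never solved for. Its symmetries force the required identity up to a scalar, and a density argument makes the scalar nonzero.

Forcing a sign along a chain by symmetry is the idea of the Cai--F\"urer--Immerman construction~\cite{CFI}, which Curticapean~\cite{CurtCFI} has used in counting reductions. His parity separation~\cite{CurtParity} removes negative weights from perfect matchings by subtracting two unweighted instances. Antisymmetry under a twin involution also underlies Jain's determinant factorization. The word ``catalyst'' is borrowed from the analogous device for quantum circuits~\cite{Amy}. On the line $y=1$ we use the fermionic representation of forests from~\cite{CJSSS}.

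\medskip
\noindent\textbf{Organization of the paper.}
Section~\ref{sec:upper} gives the upper bounds, and Section~\ref{sec:planar} proves Theorem~\ref{thm:planar}. Section~\ref{sec:catalysts} develops catalysts. Sections~\ref{sec:potts} and~\ref{sec:forests} apply them for $y\ne1$ and $y=1$ respectively. Section~\ref{sec:conclusion} lists some open problems.

\section{Upper bounds and the exceptional locus}\label{sec:upper}

Isolated vertices do not change $T_G$, so both spectra increase with $n$. Gluing components at a vertex does not change $T_G$ either. Hence $\Sp_n$ is the set of values on connected simple graphs with at most $n$ vertices. With the convention $0^0=1$, put
\[
W(G)\coloneqq\sum_{A\subseteq E}X^{\kappa(A)-1}Y^{\nu(A)}=X^{\kappa(E)-1}T_G(x,y).
\]
Thus $W$ takes at most $n|\Sp_n|$ values on simple graphs with at most $n$ vertices. For $Y\ne0$, the Fortuin--Kasteleyn identity~\cite{FK} reads
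\begin{equation}\label{eq:FK}
Y^{|V|-1}W(G)=\sum_{\pi}(q-1)(q-2)\cdots(q-|\pi|+1)\,y^{m(\pi)}.
\end{equation}
Here $\pi$ runs over partitions of $V$, and $m(\pi)$ counts the edges inside blocks. For a positive integer $q$, the right side is $Z/q$, where $Z=\sum_{\sigma:V\to[q]}\prod_{ab\in E}y^{[\sigma_a=\sigma_b]}$.

\begin{proposition}\label{prop:upper}
The upper bounds in Theorems~\ref{thm:main} and~\ref{thm:planar} hold.
\end{proposition}

\begin{proof}
There are $2^{O(n^2)}$ graphs and $2^{O(n)}$ unlabelled planar graphs on $n$ vertices. For the other bounds it suffices to consider connected graphs with exactly $n$ vertices, at the cost of a factor $n$.

If $q=1$, then $T_G=X^{n-1}y^{|E|}$. At $(-1,0)$ we have $Z\in\{0,2\}$. At the other six special points, identify the colors with $\Z_2$, $\Z_3$ or $\Z_2^2$. Then $y^{[a=b]}=y\,\psi(a-b)$, where $\psi(u+v)/(\psi(u)\psi(v))$ is a bicharacter. So $Z$ is a unit times a quadratic Gauss sum, and $|Z|^2$ is either zero or a divisor of $q^{2n}$. The ring $\Z[\mathrm i]$ has four elements of each norm $2^r$, and $\Z[\omega]$ has six of each norm $3^r$. Hence $Z$ takes $O(n)$ values.

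Now let $y\in\U$ and let $x$ be algebraic. If $q$ is a positive integer, then $Z$ is an algebraic integer in $\Q(y)$ whose conjugates have modulus at most $q^n$. This leaves $2^{O(n)}$ possibilities. For other $q$ with $y\neq1$, multiply \eqref{eq:FK} by the $n$th power of a denominator of $q$. The result is an algebraic integer in $\Q(x,y)$ with conjugates of modulus $n^{O(n)}$, which leaves $n^{O(n)}$ possibilities. For $y=1$ the same argument applies to $\sum_FX^{\kappa(F)-1}$, a sum over at most $(n+1)^{n-1}$ forests.
\end{proof}

From now on we fix a point $(x,y)\notin\cE\cup\{(1,1)\}$. In particular, $q\neq1$.

\section{A planar ping--pong at every point}\label{sec:planar}

\subsection{Gadgets and signatures}

For a finite set $S$, let $\cA_S$ be the commutative $\C$-algebra with a basis $e_\pi$ indexed by partitions of $S$, and with product
\[
e_\pi e_{\pi'}=Y^{|S|-|\pi|-|\pi'|+|\pi\vee\pi'|}\,e_{\pi\vee\pi'}.
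\]
Think of $e_\pi$ as a forest of contracted edges, where each new cycle costs a factor $Y$. We write $e_{ab}$, $e_{abc}$, and so on when $\pi$ has only one nontrivial block. Elements of $\cA_S$ are called \emph{signatures}. We embed $\cA_S$ in the algebra of any larger set by adding singleton blocks.

Define the linear map $\int_z:\cA_S\to\cA_{S-z}$ by sending $e_\pi$ to $Xe_{\pi-z}$ if $\{z\}$ is a block, and to $e_{\pi-z}$ otherwise. These maps commute with one another and with multiplication by signatures not involving $z$. \emph{Identifying} $z$ with $z'$ is the algebra homomorphism $F\mapsto\int_ze_{zz'}F$.

A \emph{gadget} is a multigraph $H$ with a set $S$ of terminals. Its signature is
\[
\int_{V(H)\setminus S}\ \prod_{ab\in E(H)}(1+e_{ab})\ \in\ \cA_S .
\]
With a single terminal this is $W(H)$. Gluing gadgets along terminals multiplies their signatures.

A gadget is \emph{clean} if it is a simple graph and its terminals are at pairwise distance at least $3$. Clean signatures, meaning signatures of clean gadgets, are closed under products, integration and identification. Attaching a clean gadget to a simple graph gives a simple graph, even when several terminals go to the same vertex.

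\subsection{A gadget of infinite order}

A two-terminal gadget has a signature $\alpha+\beta e_{ab}$. Its \emph{$y$-value} is $1+Y\beta/\alpha$ and its \emph{$x$-value} is $1+X\alpha/\beta$, whenever these are defined. Parallel and series composition give, respectively, the coefficient pairs
\begin{equation}\label{eq:sp}
(\alpha\alpha',\ \alpha\beta'+\alpha'\beta+Y\beta\beta')\qquad\text{and}\qquad(X\alpha\alpha'+\alpha\beta'+\alpha'\beta,\ \beta\beta').
\end{equation}
So $y$-values multiply in parallel and $x$-values multiply in series. The formulas are symmetric under exchanging $X$ with $Y$, $\alpha$ with $\beta$, and series with parallel.

\begin{lemma}\label{lem:seed}
Some clean series--parallel gadget has an $x$-value or a $y$-value in $\C\setminus\U$. Consequently, there are infinitely many pairwise non-proportional clean two-terminal signatures.
\end{lemma}

\begin{proof}
The second claim follows from the first by taking series or parallel powers.

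A path with $\ell$ edges has $\alpha=1+x+\dots+x^{\ell-1}$ and $\beta=1$. If $x\notin\U$, take $\ell=3$. If $x=1$, the $y$-values $1+Y/\ell$ are distinct and collinear, so one of them with $\ell\ge3$ has modulus different from $0$ and $1$.

Let $x\in\U\setminus\{1\}$. Some path with $\ell\ge3$ has exactly the signature of an edge. Substituting it for every edge makes any gadget clean, so we may use multigraphs. If $y\notin\U$, take an edge. If $y=1$, use the $x$-values $1+X/\ell$ of $\ell$ parallel edges. It remains to treat $x,y\in\U\setminus\{1\}$. Suppose for a contradiction that all $x$-values and $y$-values have modulus $0$ or $1$.

First let $y=0$; the case $x=0$ is symmetric. Then $x\ne0,-1$, and the path with two edges has $y$-value $x/(1+x)$. This forces $x=\omega^{\pm1}$. Three such paths in parallel have $y$-value $-1$ and $x$-value $(1+x)/2$, which has modulus $1/2$, a contradiction.

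So $x$ and $y$ are roots of unity. A bundle of parallel edges with $y$-value $y^{-1}$ has $x$-value $1+y-xy$. If three unit complex numbers have a sum of modulus $1$, then two of them are opposite. If their sum is $0$, they form an equilateral triangle. Hence $xy=1$, or $y=-1$, or $y$ has order $3$ and $x=-y$. The same holds with $x$ and $y$ exchanged, and together these conditions force $xy=1$.

Write $y=e^{\mathrm i\theta}$, where $y\neq-1$ since $(x,y)\notin\cE$. A double edge has $x$-value $(x+y)/(1+y)$, of squared modulus $2\cos^2\theta/(1+\cos\theta)$. This is $0$ or $1$ only for $\cos\theta\in\{0,-\frac12,1\}$, and these cases are excluded.
\end{proof}

\subsection{Ping--pong and exponential growth}

We will use Kronecker's theorem in the following form. If $\lambda\in\Q(x,y)\setminus\U$, then $|\lambda|>1$ for some absolute value on $\Q(x,y)$ extending the usual or a $p$-adic absolute value of $\Q$. (For transcendental $\lambda$, choose a suitable complex embedding.)

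\begin{proof}[Proof of Theorem~\ref{thm:planar}]
By Lemma~\ref{lem:seed} and the symmetry of \eqref{eq:sp}, we may assume that a clean series--parallel gadget $H$ has $y$-value $\lambda\notin\U$. Fix an absolute value with $|\lambda|<1$. Series composition with a gadget of $y$-value $s$ acts on $y$-values by
\[
\sigma_s(t)=\frac{st+q-1}{t+s+q-2}.
\]
Choose two distinct positive powers $s_1,s_2$ of $\lambda$ outside $\{1-q,2-q\}$. The maps $\sigma_{s_i}$ are then invertible. Since $q\ne1$, the points $\sigma_{s_i}(0)$ are finite and distinct.

Take an open disc centered at $0$ that contains $\lambda$ and these two points. For large fixed $N$, the two maps $t\mapsto\sigma_{s_i}(\lambda^Nt)$ send this disc injectively into disjoint subsets of itself. Each map is realized by composing with boundedly many copies of $H$. Starting from $H$, the $2^m$ words of length $m$ therefore give clean series--parallel gadgets on $O(m)$ vertices with distinct pairs $(\alpha,\beta)$.

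Such a gadget has Tutte value $X\alpha+\beta$. After its terminals are identified, it has Tutte value $\alpha+Y\beta$. Both graphs are connected, simple and planar. As $XY\ne1$, the two values determine $(\alpha,\beta)$, so $|\Sp^{\pl}_{O(m)}|^2\ge2^m$. This last step is the square-root argument of~\cite{ABG,MPZ}.
\end{proof}

This also proves the lower bound in the first case of Theorem~\ref{thm:main}.

\section{Catalysts}\label{sec:catalysts}

\subsection{Clean signatures are dense}\label{sec:dense}

Suppose for a moment that $Y\ne0$, and put $\delta_{ab}=e_{ab}/Y$. Reading $\delta_{ab}$ as the indicator $[a=b]$ identifies $\cA_S$ with the algebra of functions on partitions of $S$. We call such a partition a \emph{pattern} and regard its blocks as color classes. An edge becomes $y^{[a=b]}$.

The operator $\sum_z\coloneqq Y\int_z$ sums over the color of $z$. Each of the $r$ colors already present is counted once, and a new color is counted with weight $q-r$. This makes sense for every complex $q$. For example, the value of the star $\sum_z\prod_{s\in S}t_s^{[z=s]}$ on a pattern $\pi$ is
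\begin{equation}\label{eq:star}
P_\pi(t)=q-|\pi|+\sum_{B\in\pi}\prod_{s\in B}t_s .
\end{equation}
The polynomials $P_\pi$ are pairwise non-proportional. They are also irreducible: $P_\pi$ is a squarefree monomial plus a nonzero polynomial in the other variables. When $|\pi|=1$ this uses $q\ne1$.

The next lemma holds both for $Y\neq0$ and for $Y=0$.

\begin{lemma}[Density]\label{lem:dense}
The scalar multiples of clean signatures are Zariski dense in $\cA_S$. In particular, clean signatures span $\cA_S$.
\end{lemma}

\begin{proof}
Let $\mathcal C_S$ be the closure. These sets are stable under products and integration. By Lemma~\ref{lem:seed}, they contain $1+we_{ab}$ for every $w\in\C$. Recall that a Zariski closed submonoid of an algebraic group is a subgroup.

\emph{Case 1: $Y\ne0$.} The nowhere vanishing functions in $\mathcal C_S$ form a closed subgroup of a torus. If this subgroup were proper, a nontrivial character would be trivial on it. Since it contains all nowhere vanishing stars, we would get a nontrivial identity $\prod_\pi P_\pi^{m_\pi}=1$. This contradicts unique factorization.

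\emph{Case 2: $Y=0$, so $X\ne0$.} The $e_\pi$ other than $1$ span a nilpotent ideal $\mathfrak m$, and $\mathcal C_S\cap(1+\mathfrak m)$ is a closed subgroup of $1+\mathfrak m$. Hence $\mathfrak l_S=\{F:\exp F\in\mathcal C_S\}$ is a linear space containing $1$ and all $e_{ab}$. We must show that $\mathfrak l_S=\cA_S$.

Put $\mathbb E=X^{-1}\int_z$. If $F_1,\dots,F_r\in\mathfrak l_{S\cup\{z\}}$, then $\log\mathbb E\exp(\sum t_iF_i)\in\mathfrak l_S$ for small $t_i$. So all joint cumulants of the $F_i$ lie in $\mathfrak l_S$. The joint cumulant of $e_{za},e_{zb},e_{zc}$ shows that $e_{abc}\in\mathfrak l_S$. The joint cumulant of $e_{za},e_{zb},e_{zc},e_{zd}$ and the covariance of $e_{zab},e_{zcd}$ then show that $\mathfrak l_S$ contains
\[
Xe_{abcd}-e_{ab}e_{cd}-e_{ac}e_{bd}-e_{ad}e_{bc}\qquad\text{and}\qquad Xe_{abcd}-e_{ab}e_{cd}.
\]
The latter holds for all three pairings. Therefore $e_{abcd}$ and $e_{ab}e_{cd}$ lie in $\mathfrak l_S$.

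Finally, let $F=\sum_{i\le r}t_ie_{a_ib_i}$, and take two new vertices $z,z'$. By what we just proved, $\exp(e_{zz'}F)=1+e_{zz'}F$ lies in $\mathcal C_{S\cup\{z,z'\}}$. Integrating over $z$ and $z'$ gives $\log(1+F/X)\in\mathfrak l_S$. The coefficient of $t_1\cdots t_r$ here is a nonzero multiple of $\prod_ie_{a_ib_i}$, and these products span $\mathfrak m$.
\end{proof}

\subsection{Odd gadgets}

Let a finite group $\Gamma$ permute $S$, and let $\varepsilon:\Gamma\to\{\pm1\}$ be a nontrivial character. Call $F\in\cA_S$ \emph{odd} if $gF=\varepsilon(g)F$ for all $g\in\Gamma$.

\begin{lemma}\label{lem:odd}
Let $\ell$ be a nonzero linear functional on the odd signatures. There is a clean signature $M=M^++M^-$ with $M^+$ invariant under $\Gamma$, $M^-$ odd, and $\ell(M^-)\neq0$.
\end{lemma}

\begin{proof}
Let $\Gamma_0=\ker\varepsilon$ and $h\in\Gamma\setminus\Gamma_0$. For $F\in\cA_S$, put $M=\prod_{g\in\Gamma_0}gF$ and $M^\pm=(M\pm hM)/2$. Then $M^+$ is invariant and $M^-$ is odd, and $M$ is clean if $F$ is.

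The quantity $\ell(M^-)$ is a homogeneous polynomial in $F$. Choose an odd $\mu$ with $\ell(\mu)\ne0$. At $F=1+t\mu$ we have $M^-=|\Gamma_0|\,t\mu+O(t^2)$, so this polynomial is nonzero. By Lemma~\ref{lem:dense}, it is nonzero at some clean $F$.
\end{proof}

In each application we integrate $M$ against a signature that changes sign under a transposition in $\Gamma$ of two integrated vertices. This kills $M^+$, so the genuine graph $M$ acts as the odd signature $M^-$.

\subsection{Networks and a root lemma}

Fix a finite set $O$ of vertices, the \emph{palette}, containing a root $o$. Fix also a signature $\Delta\in\cA_O$. Write $F\equiv F'$ if $\int\Delta\,(F-F')F''=0$ for every signature $F''$, where all vertices other than $o$ are integrated. This relation is preserved by products and by integration outside $O$.

\begin{definition}\label{def:cat}
A signature $f$ on $J\sqcup O$ is \emph{catalyzed} if there are signatures $\xi,\xi^*$ on some set $I\sqcup O$, a clean signature $M$ on $I\sqcup I'\sqcup J\sqcup O$, and $c\ne0$, such that
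\[
\int_I\xi(I)\,M\equiv c\,\xi(I')\,f(J)\qquad\text{and}\qquad\int_I\xi\,\xi^*\equiv1 .
\]
Here $I'$ is a copy of $I$.
\end{definition}

An \emph{$f$-network} is a simple graph containing $O$, together with copies of $f$ placed on tuples of its vertices. To obtain its \emph{value}, multiply $\Delta$, the edge factors $1+e_{ab}$ and the copies of $f$, and integrate over all vertices except $o$.

\begin{lemma}[Root lemma]\label{lem:root}
For every catalyzed $f$ there is a constant $D$ with the following property. Suppose that the $f$-networks with at most $n$ vertices and exactly $r$ copies of $f$ take at least $R$ values, where $1\le r\le n$. Then $|\Sp_{Dn}|\ge R^{1/D}/(Dn)$.
\end{lemma}

\begin{proof}
Add new copies $I_0,\dots,I_r$ of $I$. Replace the $i$th copy of $f$ by a copy of $M$ with input $I_{i-1}$ and output $I_i$. This gives a simple graph $G'$ on $O(n)$ vertices. Insert $\Delta\,\xi(I_0)\xi^*(I_r)$ into $G'$, and integrate over $I_0,I_1,\dots,I_r$ in turn. By Definition~\ref{def:cat}, the total integral is $c^r$ times the value of the network.

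By Lemma~\ref{lem:dense}, the inserted signature is a linear combination of the signatures of finitely many clean gadgets $H_i$. Neither the gadgets nor the coefficients depend on the network. So the value of the network is determined by the boundedly many numbers $W(G'\cup H_i)$. Each of these takes at most $Dn|\Sp_{Dn}|$ values.
\end{proof}

\subsection{Storing a matrix}

For $z\in\{0,1\}^{k\times m}$, let $B_z$ be the bipartite graph with vertices $u_i,u_i'$ for $i\le k$ and $s_j,s_j'$ for $j\le m$. It has the edges $u_is_j,u_i's_j'$ when $z_{ij}=1$, and the edges $u_is_j',u_i's_j$ when $z_{ij}=0$. Its degrees do not depend on $z$.

\begin{lemma}\label{lem:digits}
Suppose that $\rho$ is transcendental, or that $|\rho|>1+4^k$ for an absolute value extending the usual or a $p$-adic one. Then the $2^{km}$ sums $\sum_{i,j}z_{ij}2^i\rho^j$ are distinct.
\end{lemma}

\begin{proof}
A coincidence would make $\rho$ a root of a nonzero polynomial with integer coefficients in $(-2^k,2^k)$. In the given absolute value, all nonzero coefficients lie between $2^{-k}$ and $2^k$. Cauchy's root bound then gives $|\rho|\le1+4^k$.
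\end{proof}

Our goal is now to build, for some $k\le m$, networks with $O(m)$ vertices and $O(m)$ copies of $f$ whose values are
\begin{equation}\label{eq:goal}
C_0+C_1\sum_{i,j}z_{ij}2^i\rho^j,\qquad C_1\ne0 .
\end{equation}
The constants $C_0,C_1$ and the number of copies must not depend on $z$. When $\rho$ is as in Lemma~\ref{lem:digits} and $k\to\infty$, Lemma~\ref{lem:root} then gives $|\Sp_{O(m)}|\ge2^{\Omega(km)}$.

\section{The evaluation spectrum for $y\neq1$}\label{sec:potts}

We use the language of patterns from Section~\ref{sec:dense}. Let $O=\{o_1,\dots,o_h\}$ with $o=o_1$, where $h=q$ if $q$ is a positive integer and $h=10$ otherwise. Put $\Delta=\prod_{i<j}(1-\delta_{o_io_j})$.

The factor $\Delta$ gives the palette vertices distinct colors, which we name $1,\dots,h$. Summing over the palette contributes $(q-1)\cdots(q-h+1)\ne0$. When $h=q$, new colors have weight zero, so only the colors $1,\dots,h$ occur. Call a pattern \emph{admissible} if the palette colors are distinct and, when $h=q$, no other color occurs. Signatures that agree on admissible patterns are equivalent under $\equiv$.

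\subsection{A catalyst for one sign}

Let $\chi(a)=[a=1]-[a=2]$.

\begin{lemma}\label{lem:chi}
There is a catalyzed signature $f$ from one copy of which $\chi$ is obtained by identifications and summation.
\end{lemma}

\begin{proof}
\emph{Case 1: $h=q$.} For $I=\{a_1,\dots,a_q\}$, let $\xi(I)=\det(\delta_{a_io_j})$. Up to a scalar, this is the only alternating function of $q$ colors. It satisfies $\sum_I\xi^2\equiv q!$.

Let $|I'|=|J|=q$. Let $\Gamma$ be the product of the symmetric groups of $I$, $I'$ and $J$, and let $\varepsilon$ be the product of the three signs. For odd $F$, the function $\sum_I\xi F$ is alternating in $I'$ and in $J$. It is therefore equivalent to $\ell(F)\,\xi(I')\xi(J)$ for a linear functional $\ell$. This functional is nonzero on $\xi(I)\xi(I')\xi(J)$. By Lemma~\ref{lem:odd}, $f=\xi$ is catalyzed. Finally, $\chi(a)\equiv\sum_b\xi(a,b,o_3,\dots,o_q)$.

\emph{Case 2: $q$ is not a positive integer.} Split the palette into five pairs $\{o_{2i-1},o_{2i}\}$, and put
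\[
\chi_i(a)=[a=2i-1]-[a=2i],\qquad \xi_{ij}(a,b)=\chi_i(a)\chi_j(b)-\chi_j(a)\chi_i(b).
\]
For $i<j$ and $k<l$, the sum $\sum_{a,b}\xi_{ij}\xi_{kl}$ equals $8$ if $(i,j)=(k,l)$ and $0$ otherwise.

We use the following observation. Suppose a signature changes sign when the two terminals in the $i$th palette pair are swapped. Then it vanishes on every admissible pattern in which no other vertex has color $2i-1$ or $2i$, because the swap fixes such a pattern. Now suppose a signature with $d$ non-palette terminals changes sign under each of $d$ such swaps. Then each of these $d$ pairs must supply the color of exactly one terminal. So the signature is equivalent to a linear combination of products that use each of the corresponding $\chi_i$ once.

Apply Lemma~\ref{lem:odd} on $\{p,p',r,r',a\}\cup O$. The group is generated by the swaps of $\{p,p'\}$, of $\{r,r'\}$, and of the palette pairs $1,2,3$, with $\varepsilon=-1$ on each. For the resulting clean $M_1$, the signature $F=\sum_{p,p'}\xi_{45}(p,p')M_1$ changes sign under the last four swaps. By the observation,
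\[
F\equiv c_1\,\xi_{23}(r,r')\chi_1(a)+c_2\,\xi_{13}(r,r')\chi_2(a)+c_3\,\xi_{12}(r,r')\chi_3(a).
\]
The coefficient $c_1$ is a linear functional of $M_1^-$. It is nonzero on the odd signature $\xi_{45}(p,p')\xi_{23}(r,r')\chi_1(a)$, so we may choose $M_1$ with $c_1\ne0$.

Apply Lemma~\ref{lem:odd} again on $\{r,r',s,s'\}\cup O$, now with the swaps of $\{r,r'\}$, of $\{s,s'\}$, and of the palette pairs $2,3,4,5$. For the resulting $M_2$, the part $M_2^-$ is equivalent to a combination of the products $\xi_{ij}(r,r')\xi_{kl}(s,s')$ with $\{i,j,k,l\}=\{2,3,4,5\}$. Choose $M_2$ so that the coefficient $c'$ of $\xi_{23}(r,r')\xi_{45}(s,s')$ is nonzero. Orthogonality gives
\[
\sum_{r,r'}FM_2=\sum_{r,r'}FM_2^-\equiv8c_1c'\,\xi_{45}(s,s')\,\chi_1(a).
\]
So $f=\chi_1=\chi$ is catalyzed, with $\xi=\xi_{45}$ and $M=\int_{r,r'}M_1M_2$.
\end{proof}

\subsection{From one sign to all constraints}

Call a function of admissible patterns \emph{available} if a nonzero multiple of it can be built from clean signatures and copies of $\chi$ by products, identifications and sums. Each use of a fixed available function adds $O(1)$ vertices and $O(1)$ copies of $f$ to a network.

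A \emph{bit} is a vertex carrying the factor $\chi^2$. We give it the value $1$ if its color is $1$, and $0$ if its color is $2$.

\begin{lemma}\label{lem:logic}
Every $\{0,1\}$-valued function of the admissible pattern on finitely many vertices is available. So is the weight $2^b$ on a bit $b$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:seed}, there is an infinite set $\mathcal T\subseteq\C^*$ such that $t^{[a=b]}$ is available for each $t\in\mathcal T$.

\emph{Step 1: equations.} Fix $t\in\mathcal T$ with $t^4\ne1$, and put $\tau=t^2$. On bits $b,c$, the weight $(-1)^b$ is available from $\chi$. The weights $t^{\pm b}$ are available by joining $b$ to $o_1$ or $o_2$. Hence $\tau^{bc}=t^{[b=c]+b+c-1}$ is available too. For $\Sigma=b_1+\dots+b_r$ with $r\le3$, and for any integer $j$, we thus obtain
\[
\sum_{c\in\{0,1\}}(-1)^c\tau^{c(\Sigma-j)}=1-\tau^{\Sigma-j}.
\]
The product of these over $j\in\{0,\dots,r\}\setminus\{1\}$ is a nonzero multiple of $[\Sigma=1]$. So we can impose the equations $b=1$ and $b+b'=1$, and with them $b=0$ and $b=c+c'$.

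\emph{Step 2: weights.} Let $\mathbb F$ be the set of $u\in\C$ for which $u^b$ is available. It contains $0$, $\pm1$ and $\mathcal T$, and is closed under products. Negating the bit gives inverses. The identity
\[
\sum_{c,c'}[b=c+c']\,u^cu'^{c'}=(u+u')^b
\]
gives sums. So $\mathbb F$ is a field, and in particular $2\in\mathbb F$. Choose $t\in\mathcal T$ with $t\ne1$ and $q-2+2t\ne0$. The two values of $\sum_wt^{[w=b]+[w=o_1]}$ have ratio $1+(t-1)^2/(q-2+2t)$, which shows that $q\in\mathbb F$.

\emph{Step 3: interpolation.} A \emph{selector of length $d$} consists of bits $b_1,\dots,b_d$ and $c_1,\dots,c_{d+1}$ subject to $c_1=1$, $c_{d+1}=0$ and $c_j=b_j+c_{j+1}$. It has exactly $d$ states. In state $j$, the only nonzero $b$ is $b_j$, and $c_i=1$ exactly for $i\le j$.

Let $F$ be a $\{0,1\}$-valued function of the $d$ admissible patterns on $S\cup O$. For a bit $c$, put
\[
g_c=\sum_wt_0^{[w=c]}\prod_{s\in S\cup O}t_s^{[w=s]}.
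\]
On each pattern, $g_0$ and $g_1$ are polynomials of the form \eqref{eq:star}. These $2d$ polynomials are irreducible and pairwise non-proportional. We can therefore choose all the $t$'s in $\mathcal T$ so that $g_0$ and $g_1$ never vanish and $g_1/g_0$ takes $d$ distinct values. All these values lie in $\mathbb F$. By Vandermonde interpolation,
\[
F=\sum_{j=1}^d\lambda_j\,g_1^{\,j}g_0^{\,d-j}\qquad\text{with }\lambda_j\in\mathbb F .
\]
This is the sum of $\prod_{j\le d}\lambda_j^{b_j}g_{c_j}$ over the states of a selector, so it is available.
\end{proof}

\subsection{Reading the matrix}

\begin{theorem}\label{thm:potts}
Let $y\ne1$ and $(x,y)\notin\cE$. If $y\notin\U$ or $x$ is transcendental, then $|\Sp_n|=2^{\Omega(n^2)}$. If $q$ is not a positive integer, then $|\Sp_n|\ge2^{\Omega(n\log n)}$.
\end{theorem}

\begin{proof}
Under either hypothesis, one of the following holds: $y\notin\U$, or else $y\in\U$ and $q$ is not a positive integer.

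Take $B_z$, a selector $(b_i,c_i)$ of length $k$, and a selector $(b_j',c_j')$ of length $m$. Use Lemma~\ref{lem:logic} to prescribe the colors in $B_z$ as follows. All $u_i,u_i'$ have color $1$ and all $s_j,s_j'$ have color $2$, except for the vertex $u_i$ with $b_i=1$ and the vertex $s_j$ with $b'_j=1$.

If $q\ne2$, give both selected vertices color $3$. The edges of $B_z$ then contribute $y^{z_{ij}}$. If $q=2$, give $u_i$ color $2$ and $s_j$ color $1$. The edges then contribute $y^{k+m-2z_{ij}}$, and in this case $y\notin\U$. Either way, the contribution is $A_0+A_1z_{ij}$, where $A_1\ne0$ and $A_0,A_1$ do not depend on $i$, $j$ or $z$.

Put the weight $2^{c_i}$ on every $c_i$. If we can also put a weight $\rho^{c_j'}$ on every $c_j'$, using $O(m)$ vertices in total, then the state $(i,j)$ receives the weight $2^i\rho^j$. The value of the network then has the form \eqref{eq:goal}.

\emph{Case 1: $y\notin\U$.} Add $m$ anchor vertices constrained to color $1$. Join each of $c'_1,\dots,c'_m$ to all the anchors by ordinary edges. This gives $\rho=y^m$. By Kronecker's theorem, Lemma~\ref{lem:digits} applies with $k=\lfloor\gamma m\rfloor$ for a constant $\gamma\in(0,1)$.

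\emph{Case 2: $y\in\U$ and $q$ is not a positive integer.} Add $N=\lfloor\sqrt m\rfloor$ anchors. Constrain their colors to be pairwise distinct and outside the palette. This takes $O(m)$ constraints, and summing over the anchors gives the factor $\prod_{i<N}(q-10-i)\neq0$.

For each $j\le m$, add a vertex $w_j$ joined to all the anchors by ordinary edges. Impose the constraint that $w_j$ has color $1$ whenever $c_j'=0$. The sum over $w_j$ is $1$ if $c_j'=0$, and $q-N+Ny$ if $c'_j=1$. So $\rho=q+NY$. If $x$ is transcendental, then so is $\rho$, and we take $k=m$. In general $|\rho|=\Omega(\sqrt m)$, and we take $k=\lfloor\frac15\log_2m\rfloor$.

In both cases, Lemmas~\ref{lem:digits} and~\ref{lem:root} finish the proof.
\end{proof}

\section{The evaluation spectrum for $y=1$}\label{sec:forests}

Now $Y=0$ and $X\neq0$. There are no colors in this case, and we replace Boolean constraints by linear equations. Take $O=\{o\}$ and $\Delta=1$.

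\subsection{Forests and fermions}

We recall the representation from~\cite{CJSSS}. Give each vertex $a\ne o$ two anticommuting generators $\psi_a,\bar\psi_a$, and put $\psi_o=\bar\psi_o=0$. We denote a pair $(u,\bar u)$ of odd-degree elements simply by $u$, and write
\[
|u|^2=\bar uu,\qquad\ip uv=\bar uv+\bar vu,\qquad n_a=|\psi_a|^2 .
\]
The form $\ip\cdot\cdot$ is symmetric, and
\begin{equation}\label{eq:spinor}
\ip uu=2|u|^2,\qquad \ip uv\ip uw=-|u|^2\ip vw .
\end{equation}
Let $\int_aF$ be the coefficient of $n_a$ in $(1+Xn_a)F$. If $v$ does not involve $\psi_a$, then $|\psi_a-v|^2$ acts as a delta function:
\begin{equation}\label{eq:delta}
\int_a|\psi_a-v|^2F=\big((1+Xn_a)F\big)\big|_{\psi_a=v}.
\end{equation}

Send $e_{ab}$ to
\[
f_{ab}=|\psi_a-\psi_b|^2-Xn_an_b=n_a+n_b-\ip{\psi_a}{\psi_b}-Xn_an_b .
\]
One checks that $f_{ab}$ annihilates $\psi_a-\psi_b$ and $\bar\psi_a-\bar\psi_b$, that $f_{aa}=0$, that $\int_af_{ab}=1$, and that $\int_a1=X$. So this map extends to an algebra homomorphism that commutes with integration and turns identification into substitution. Signatures with the same image are therefore equivalent under $\equiv$, and we compute with images.

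The elements $n_a=f_{ao}$ and $\ip{\psi_a}{\psi_b}$ are images of signatures. Hence so are all polynomials in them.

\subsection{A catalyst for linear equations}

On four vertices $1,2,3,4$, put $\zeta=\psi_1+\psi_2$, $\eta=\psi_1-\psi_2$, $\zeta'=\psi_3+\psi_4$ and $\eta'=\psi_3-\psi_4$. Define
\[
\phi=|\zeta|^2\,|\zeta'|^2\,\ip\eta{\eta'} .
\]

\begin{lemma}\label{lem:phi}
The signature $\phi$ is catalyzed.
\end{lemma}

\begin{proof}
Let $S$ consist of six ordered pairs of vertices $(t_i,t_i')$, and put $d_i=\psi_{t_i}-\psi_{t_i'}$. Let $\Gamma_S$ be generated by the six swaps $t_i\leftrightarrow t_i'$ and by the permutations $(12)$, $(45)$ and $(14)(25)(36)$ of the pairs. Let $\varepsilon$ be $-1$ on the swaps and $+1$ on these three permutations. To \emph{fold} a signature, identify the six pairs with
\[
(1,o),\quad(2,o),\quad(1,2),\quad(3,o),\quad(4,o),\quad(3,4).
\]

We claim that any odd $F$, possibly involving further vertices, folds to $\phi$ times an element not involving $1,2,3,4$. Indeed, when $F$ is written in the sums and differences of the pairs, it has degree exactly one in each $d_i$. So every monomial of the fold has degree at least three in the variables of $1,2$, and degree at least three in those of $3,4$.

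The transposition of the vertices $1$ and $2$ is induced by exchanging the first two pairs and swapping the third. It therefore changes the sign of the fold. So the fold has degree one in $\eta$, and hence degree two in $\zeta$. The same holds for $\eta'$ and $\zeta'$. Finally, the fold is invariant under exchanging the vertices $(1,2)$ with $(3,4)$. The only bilinear expressions in $\eta,\eta'$ that are invariant under $\eta\leftrightarrow\eta'$ are the multiples of $\ip\eta{\eta'}$. This proves the claim.

The signature $\mu=\ip{d_1}{d_2}\ip{d_4}{d_5}\ip{d_3}{d_6}$ is odd. It folds to $\phi/4$, because $\ip{\psi_1}{\psi_2}=\frac12(|\zeta|^2-|\eta|^2)$. Also, by \eqref{eq:spinor}, $\phi\ip\eta{\eta'}$ is a nonzero multiple of $n_1n_2n_3n_4$. So $\xi=\phi$ has a dual $\xi^*$ as in Definition~\ref{def:cat}.

Now take $I=\{1,2,3,4\}$ and two copies $S',S''$ of $S$. On $I\sqcup S'\sqcup S''\sqcup\{o\}$ use the group $\Z_2\times\Gamma_{S'}\times\Gamma_{S''}$ with the product character, where $\Z_2$ transposes $1,2\in I$. For an odd $F$, form $\int_I\phi F$, and fold $S'$ onto $I'$ and $S''$ onto $J$. By the claim, the result is $\ell(F)\phi(I')\phi(J)$ for a linear functional $\ell$. This functional is nonzero on $\ip\eta{\eta'}\mu(S')\mu(S'')$. Lemma~\ref{lem:odd} now gives a clean gadget, which remains clean after folding.
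\end{proof}

Here is how $\phi$ imposes equations. Let $g(1,2)$ be a signature involving $1$, $2$ and other vertices. Write
\[
g=g_0+\ip{\psi_1}{L_1}+\ip{\psi_2}{L_2}+(\text{terms of degree at least two in }\psi_1,\psi_2),
\]
and put $L=L_1-L_2$. Integrating $\phi\,g(1,2)\,g(3,4)$ over $2$ and $4$ sets $\psi_2=-\psi_1$ and $\psi_4=-\psi_3$. What remains is the coefficient of $n_1n_3$ in $4\ip{\psi_1}{\psi_3}\ip{\psi_1}L\ip{\psi_3}L$. By \eqref{eq:spinor},
\begin{equation}\label{eq:L}
\int_{1,2,3,4}\phi\;g(1,2)\,g(3,4)=8|L|^2 .
\end{equation}
We use two choices of $g$. Below, $U$ denotes an even element with nonzero constant term.

\smallskip
\emph{Sums.} Join $2$ to a vertex $b$, and join $1$ to every vertex of a set $P\not\ni b$. Since $n_a\psi_a=0$, we have $1+f_{1a}=(1+n_a)(1-\ip{\psi_1}{\psi_a})$ modulo $n_1$. Hence
\[
L=U\cdot\Big(\psi_b-\sum_{a\in P}\psi_a\Big).
\]
So \eqref{eq:L} imposes the equation $\psi_b=\sum_{a\in P}\psi_a$, up to the invertible factor $8U^2$. For $P=\emptyset$ it imposes $\psi_b=0$.

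\smallskip
\emph{Scaling.} Suppose there are $m$ anchors, on each of which $\psi=0$ has been imposed. Join $2$ to $b$. Add a new vertex $w$ joined to $1$, to a vertex $a$, and to all the anchors. With $\theta=X+m+2$, we have, modulo $n_1$,
\[
\int_w(1+f_{1w})(1+f_{wa})(1+mn_w)=\theta+(m+1)n_a-\ip{\psi_1}{\psi_a}.
\]
If $\theta\neq0$, this equals $(\theta+(m+1)n_a)(1-\theta^{-1}\ip{\psi_1}{\psi_a})$. So $L=U\cdot(\psi_b-\theta^{-1}\psi_a)$, and \eqref{eq:L} imposes $\psi_b=\theta^{-1}\psi_a$.

\smallskip
Each equation costs one copy of $\phi$ and at most six new vertices, and keeps the graph simple.

\subsection{Reading the matrix}

\begin{theorem}\label{thm:forests}
For every $x\ne1$ we have $|\Sp_n(x,1)|\ge2^{\Omega(n\log n)}$. If $x$ is transcendental, then $|\Sp_n(x,1)|=2^{\Omega(n^2)}$.
\end{theorem}

\begin{proof}
Let $m$ be large. Take $B_z$, a further vertex $s_0$, and $m$ anchors. Impose $\psi=0$ on the anchors and on all $u_i'$ and $s_j'$. Also impose
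\[
\psi_{u_i}=\psi_{s_0}+\psi_{u_1}+\dots+\psi_{u_{i-1}},\qquad\psi_{s_j}=\theta^{-1}\psi_{s_{j-1}} .
\]
Use \eqref{eq:delta} to integrate out every vertex except $s_0$. This substitutes $\psi_a=\lambda_a\psi_{s_0}$, where $\lambda_{u_i}=2^{i-1}$, $\lambda_{s_j}=\theta^{-j}$, and $\lambda_a=0$ on the anchors and the primed vertices.

The invertible factors multiply to $C+C'n_{s_0}$, where $C\ne0$ and $C,C'$ do not depend on $z$. An edge $ab$ of $B_z$ becomes $1+(\lambda_a-\lambda_b)^2n_{s_0}$. Since $n_{s_0}^2=0$, the value of the network is
\[
CX+C'+C\sum_{ab\in E(B_z)}(\lambda_a-\lambda_b)^2=C_0-C\sum_{i,j}z_{ij}2^i\theta^{-j},
\]
with $C_0$ independent of $z$. After reversing the order of the columns, this is \eqref{eq:goal} with $\rho=\theta=x+m+1$. Apply Lemmas~\ref{lem:digits} and~\ref{lem:root}, with $k=m$ if $x$ is transcendental and $k=\lfloor\frac15\log_2m\rfloor$ otherwise.
\end{proof}

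Proposition~\ref{prop:upper} and Theorems~\ref{thm:planar}, \ref{thm:potts} and~\ref{thm:forests}, together with Jain's theorem at $(1,1)$, prove Theorem~\ref{thm:main}.

\section{Concluding remarks}\label{sec:conclusion}

\noindent\textbf{The constant in the exponent.}
For $q,Y\ne0$, the random-cluster partition function $\sum_Aq^{\kappa(A)}Y^{|A|}$ equals $X^{\kappa(E)}Y^nT_G(x,y)$. So it obeys the same classification, up to a factor $n$.

Our constants are far from optimal, since the root lemma and the size of the catalyst each lose a constant factor in the exponent. Bollob\'as, Pebody and Riordan~\cite{BPR} conjectured that the Tutte polynomial determines almost every graph. The following statement would say that one rational evaluation already carries almost all of the information.

\begin{conjecture}
The number of connected spanning subgraphs takes $2^{(1-o(1))\binom n2}$ values on simple graphs with $n$ vertices.
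\end{conjecture}

\noindent\textbf{Other partition functions.}
The first case of Lemma~\ref{lem:chi} needs little more than a finite set of spins and the density of gadget signatures. It is therefore natural to ask about the partition function of an arbitrary symmetric matrix of edge weights. On graphs of sufficiently large bounded degree, is its spectrum subexponential exactly when the matrix belongs to the tractable class of Cai, Chen and Lu~\cite{CCL}?

\begin{thebibliography}{99}

\bibitem{AK} I. Agol and V. Krushkal, \emph{Structure of the flow and Yamada polynomials of cubic graphs}, in: Breadth in Contemporary Topology, Proc. Sympos. Pure Math. 102, Amer. Math. Soc., 2019.

\bibitem{ABG} N. Alon, M. Buci\'c and L. Gishboliner, \emph{The spanning tree spectrum: improved bounds and simple proofs}, arXiv preprint, 2025.

\bibitem{Amy} M. Amy, M. Crawford, A. N. Glaudell, M. L. Macasieb, S. S. Mendelson and N. J. Ross, \emph{Catalytic embeddings of quantum circuits}, arXiv:2305.07720.

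\bibitem{BPR} B. Bollob\'as, L. Pebody and O. Riordan, \emph{Contraction--deletion invariants for graphs}, J. Combin. Theory Ser. B 80 (2000), 320--345.

\bibitem{CCL} J.-Y. Cai, X. Chen and P. Lu, \emph{Graph homomorphisms with complex values: a dichotomy theorem}, SIAM J. Comput. 42 (2013), 924--1029.

\bibitem{CFI} J.-Y. Cai, M. F\"urer and N. Immerman, \emph{An optimal lower bound on the number of variables for graph identification}, Combinatorica 12 (1992), 389--410.

\bibitem{CJSSS} S. Caracciolo, J. L. Jacobsen, H. Saleur, A. D. Sokal and A. Sportiello, \emph{Fermionic field theory for trees and forests}, Phys. Rev. Lett. 93 (2004), 080601.

\bibitem{CKP} S. H. Chan, A. Kontorovich and I. Pak, \emph{Spanning trees and continued fractions}, arXiv preprint, 2024.

\bibitem{CurtParity} R. Curticapean, \emph{Parity separation: a scientifically proven method for permanent weight loss}, arXiv:1511.07480.

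\bibitem{CurtCFI} R. Curticapean, \emph{Count on CFI graphs for \#P-hardness}, Proc. SODA 2024.

\bibitem{FK} C. M. Fortuin and P. W. Kasteleyn, \emph{On the random-cluster model. I}, Physica 57 (1972), 536--564.

\bibitem{JVW} F. Jaeger, D. L. Vertigan and D. J. A. Welsh, \emph{On the computational complexity of the Jones and Tutte polynomials}, Math. Proc. Cambridge Philos. Soc. 108 (1990), 35--53.

\bibitem{Jain} V. Jain, \emph{The size of the spanning-tree spectrum of simple graphs}, arXiv:2605.25088.

\bibitem{MPZ} R. Miyazaki, C. Pohoata and M. Zheng, \emph{Chromatic polynomial evaluation spectra}, arXiv preprint, December 2025.

\bibitem{Tutte} W. T. Tutte, \emph{A contribution to the theory of chromatic polynomials}, Canad. J. Math. 6 (1954), 80--91.

\end{thebibliography}

\end{document}
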